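# Coherence based on positive operator-valued measures and private randomness from untrusted detectors, with application to state discrimination with inconclusive results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherence based on a positive operator-valued measure (POVM) equals the private randomness of the measurement when the detector is trusted. On these grounds, concatenated discrimination with a fixed rate of inconclusive outcomes (FRIO) has been ranked above the standard FRIO and minimum-error (ME) strategies. Here we determine how much of this randomness remains when an eavesdropper builds the detector, which may process a block of signals jointly and need only be close to the intended measurement in diamond norm. For every state $\rho$ and every finite POVM $\{\Pi_x\}$, the optimal rate is $\max_\sigma S(\sigma)-S(\rho)$, where $\sigma$ ranges over the states with $\Pi_x\sigma\Pi_x=\Pi_x\rho\Pi_x$ for all $x$. Above this rate, a detector with exponentially small calibration error defeats every extractor. The formula splits the POVM coherence into a secure and an insecure part. For symmetric states, standard FRIO has no secure part. Concatenated FRIO is optimal for its inconclusive operator, but it is strictly worse than ME. We also correct the relation between POVM coherence and quantum discord in state separation. Finally, the advantage of general over projective measurements for randomness generation disappears in this setting.

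## I. Introduction

The outcome of a quantum measurement can be unpredictable even to an observer who holds a purification of the measured state. For a projective measurement, the rate of such private randomness is the relative entropy of coherence [1,2]. Bischof *et al.* extended this resource to POVMs [3] and showed that it keeps its cryptographic meaning [4].

Melo, Jiménez, and Neves [5] applied this framework to the discrimination of symmetric states with a fixed rate of inconclusive outcomes (FRIO) [6,7]. They decomposed the POVM coherence of the standard and concatenated strategies into contributions from state separation and minimum-error (ME) measurement. They also related the first contribution to quantum discord. Their operational conclusion was that the concatenated strategy generates more secret bits than both standard FRIO and ME.

That conclusion requires a trusted detector. A device that ignores its input and tosses a coin has one bit of POVM coherence, although its manufacturer may know every toss. For this reason, Refs. [8–10] give the eavesdropper side information about the detector. In such models an extremal POVM leaks nothing through its implementation [9,10]. The best POVMs in dimension $n$ then approach the rate $2\log n-S(\rho)$ [11,12], compared with $\log n-S(\rho)$ for projective measurements [13]. For nonextremal POVMs, some families have been solved [14], and the single-signal guessing probability is now known to be a semidefinite program [15]. All these results assume that the POVM is implemented exactly, which no calibration can establish.

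Here, we let the detector act jointly on $m$ signals and require only that it be nearly indistinguishable from $m$ uses of the intended POVM. First, we obtain a single-letter formula for the secure rate, valid for all states and all finite POVMs, together with an exponentially strong converse. To our knowledge, no such formula was known. Next, we evaluate it for the strategies of Ref. [5] and find that their ranking changes. We also show that the coherence–discord identity of Ref. [5] needs an additional term. Finally, we discuss the consequences for the rates in Refs. [11,12].

Several ingredients come from earlier work. The attack samples outcomes as in Winter's measurement compression [16]; see Ref. [17] for its extension to arbitrary inputs. The observation that a simulation which treats inputs differently can destroy their superpositions appears in the quantum reverse Shannon theorem [18] and in thermodynamics [19]. The maximum-entropy expression we obtain is an entropy distance from an exponential family, a quantity studied in information geometry [20]. What is new is the identification of the relevant family and the two matching operational bounds.

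Section II fixes the setting. Section III proves the general formula, and Sec. IV applies it to state discrimination. Section V discusses bounds and exact calibration, and Sec. VI concludes.

## II. Theoretical background

### A. POVM-based coherence

Let $\mathbf\Pi=\{\Pi_x\}_{x\in\mathcal X}$ be a finite POVM on an $n$-dimensional space. Logarithms are to base 2, $S$ is the von Neumann entropy, $H$ is the Shannon entropy, and $H_2$ is the binary entropy. The relative entropy of POVM-based coherence [3] can be written as

$$
\mathcal C_{\rm rel}(\rho,\mathbf\Pi)=S\Big(\bigoplus_x\sqrt{\Pi_x}\,\rho\sqrt{\Pi_x}\Big)-S(\rho).\tag{1}
$$

It equals the conditional entropy $S(X|E)$ of the outcome given a purification $E$ of $\rho$ [4].

### B. Detectors supplied by an eavesdropper

Alice receives $m$ signals, jointly called $A$, in the state $\rho^{\otimes m}$. Eve holds the system $E\cong A$ of the $m$-fold purification $|\rho\rangle_{AE}$. For $\mathbf x\in\mathcal X^m$, write $\Pi_{\mathbf x}=\bigotimes_i\Pi_{x_i}$.

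A *detector* is a family of operators $K_{\mathbf x}:A\to F\otimes F'$ with $\sum_{\mathbf x}K_{\mathbf x}^\dagger K_{\mathbf x}=I$, such that

$$
\sum_{\mathbf x}\operatorname{Tr}_{F'}K_{\mathbf x}\tau K_{\mathbf x}^\dagger=\varphi_F\tag{2}
$$

is the same state for every input state $\tau$. Eve holds $F$, while $F'$ stays in the laboratory. Both have arbitrary finite dimension. Condition (2) says that the detector sends no signal to Eve.

This definition includes any joint measurement $\{N_{\mathbf x}\}$ on the signals and on an internal memory that shares a state $|\Phi\rangle$ with $F$: one takes $K_{\mathbf x}=\sqrt{N_{\mathbf x}}|\Phi\rangle$. As in Ref. [9], the detector is initially uncorrelated with the source.

Let $\mathcal M(\tau)=\sum_{\mathbf x}\operatorname{Tr}(\Pi_{\mathbf x}\tau)|\mathbf x\rangle\langle\mathbf x|$, and let $\widetilde{\mathcal M}$ be the same channel with $K_{\mathbf x}^\dagger K_{\mathbf x}$ in place of $\Pi_{\mathbf x}$. The *calibration error* is

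$$
\varepsilon=\tfrac12\|\widetilde{\mathcal M}-\mathcal M\|_\diamond.\tag{3}
$$

It refers to the whole block. No test, even one using entangled probes, has an acceptance probability that differs by more than $\varepsilon$ between the two channels.

After the measurement, Alice and Eve share

$$
\Omega=\sum_{\mathbf x}|\mathbf x\rangle\langle\mathbf x|\otimes\operatorname{Tr}_{F'}K_{\mathbf x}|\rho\rangle\langle\rho|K_{\mathbf x}^\dagger .\tag{4}
$$

An *extractor* is a public, independently chosen random function $h:\mathcal X^m\to\{0,1\}^\ell$. Applying it to the outcome gives a state $\Omega^h$, with secrecy error

$$
\Delta=\mathbb E_h\,\tfrac12\big\|\Omega^h-2^{-\ell}I\otimes\Omega_{EF}\big\|_1.\tag{5}
$$

A quantity is called *exponentially small* if it is at most $2^{-cm}$ for some $c>0$ and all large $m$. We use three standard facts.

1. *Typical projectors.* For a state $\tau$ and $\delta>0$, there is a projector $\Lambda_\tau$ commuting with $\tau^{\otimes m}$ such that $\operatorname{Tr}\Lambda_\tau\le2^{m(S(\tau)+\delta)}$ and $\Lambda_\tau\tau^{\otimes m}\Lambda_\tau\le2^{-m(S(\tau)-\delta)}I$. Moreover, $1-\operatorname{Tr}\Lambda_\tau\tau^{\otimes m}\le\gamma$ with $\gamma$ exponentially small. We apply these projectors on $E$.
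2. *Leftover hashing* [21]. Suppose the blocks of a subnormalized classical-quantum state obey $\Omega_{\mathbf x}\le2^{-k}\tau$ for a single state $\tau$. Then two-universal hashing gives $\Delta\le\frac12 2^{(\ell-k)/2}$.
3. *Matrix Bernstein inequality* [22]. Let $Z_i$ be independent, centered, Hermitian $d\times d$ matrices with $\|Z_i\|\le a$ and $\|\sum_i\mathbb EZ_i^2\|\le v$. Then $\Pr[\|\sum_iZ_i\|\ge\eta]\le2d\exp[-\eta^2/(2v+2a\eta/3)]$.

### C. Standard and concatenated FRIO measurements

We follow Refs. [5,7]. Let $\mathcal K\subseteq\{0,\dots,N-1\}$ have $n$ elements, and let $\omega=e^{2\pi i/N}$. The $N$ equiprobable symmetric states and their average are

$$
|\alpha_j\rangle=\sum_{k\in\mathcal K}\sqrt{r_k}\,\omega^{jk}|k\rangle,\qquad\rho=\sum_{k\in\mathcal K}r_k|k\rangle\langle k|,\tag{6}
$$

with all $r_k>0$. The ME measurement has elements $\Pi_j^{\rm me}=\frac nN|u_j\rangle\langle u_j|$, where $|u_j\rangle=n^{-1/2}\sum_k\omega^{jk}|k\rangle$.

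State separation of degree $\xi$ has the success and failure operators $A_s=\operatorname{diag}(\sqrt{s_k})$ and $A_f=\operatorname{diag}(\sqrt{f_k})$, where

$$
s_k=1-f_k=P\Big(1-\xi+\frac{\xi}{nr_k}\Big),\qquad P=1-Q=\frac{nr_{\min}}{(1-\xi)nr_{\min}+\xi}.\tag{7}
$$

Here $P$ is the success probability, and $f_k=0$ exactly when $r_k=r_{\min}$. We assume that $0<\xi\le1$ and that the $r_k$ are not all equal. Otherwise $Q=0$ and all strategies reduce to ME.

The standard and concatenated POVMs are

$$
\mathbf\Pi_{\rm frio}=\{A_s\Pi^{\rm me}_jA_s\}_j\cup\{A_f^2\},\qquad
\mathbf\Pi_{\rm conc}=\{A_s\Pi^{\rm me}_jA_s\}_j\cup\{A_f\Pi^{\rm me}_jA_f\}_j .\tag{8}
$$

With $\rho_f=A_f\rho A_f/Q$, the coherences found in Ref. [5] are

$$
\begin{aligned}
\mathcal C_{\rm me}&=\log N-S(\rho),\\
\mathcal C_{\rm frio}&=H_2(P)+P\log N+QS(\rho_f)-S(\rho),\\
\mathcal C_{\rm conc}&=H_2(P)+\log N-S(\rho).
\end{aligned}\tag{9}
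$$

Thus $\mathcal C_{\rm conc}$ is the largest of the three.

## III. The secure part of POVM-based coherence

### A. Decomposition of the coherence

Write $\sigma\sim\rho$ if $\Pi_x\sigma\Pi_x=\Pi_x\rho\Pi_x$ for all $x$. Equivalently, $\sqrt{\Pi_x}\sigma\sqrt{\Pi_x}=\sqrt{\Pi_x}\rho\sqrt{\Pi_x}$ for all $x$. Such states have the same outcome probabilities and the same postmeasurement states. For a rank-one POVM, the condition is just equality of the outcome probabilities. Define

$$
\mathcal R(\rho,\mathbf\Pi)=\max_{\sigma\sim\rho}S(\sigma)-S(\rho).\tag{10}
$$

The first term of Eq. (1) is the same for all $\sigma\sim\rho$. Therefore

$$
\mathcal C_{\rm rel}(\rho,\mathbf\Pi)=\mathcal R(\rho,\mathbf\Pi)+\min_{\sigma\sim\rho}\mathcal C_{\rm rel}(\sigma,\mathbf\Pi).\tag{11}
$$

Our main result is that Alice can always keep the first term, and that Eve can take away all of the second.

**Theorem.** *Fix $\rho$, $\mathbf\Pi$, and a rate $g>0$, and let $\ell=\lfloor gm\rfloor$. If $g\neq\mathcal R(\rho,\mathbf\Pi)$, there is $c>0$ such that the following holds for all large $m$.*

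*(a) If $g<\mathcal R(\rho,\mathbf\Pi)$, two-universal hashing achieves $\Delta\le4\sqrt\varepsilon+2^{-cm}$ for every detector with calibration error $\varepsilon$.*

*(b) If $g>\mathcal R(\rho,\mathbf\Pi)$, there is a detector with $\varepsilon\le2^{-cm}$ for which every extractor has $\Delta\ge1-2^{-cm}$. This detector shares only classical randomness with Eve.*

We abbreviate $\mathcal R=\mathcal R(\rho,\mathbf\Pi)$ in the proofs.

### B. Extraction below the threshold

The idea is that a well-calibrated detector must preserve the interference between $\rho$ and any $\sigma\sim\rho$, and so cannot treat them differently.

Let $\sigma$ attain the maximum in Eq. (10), with $m$-fold purification $|\sigma\rangle_{AE}$. The vectors $\sqrt{\Pi_{\mathbf x}}|\rho\rangle$ and $\sqrt{\Pi_{\mathbf x}}|\sigma\rangle$ have the same marginal on $A$. Hence there are unitaries $W_{\mathbf x}$ on $E$ with

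$$
\sqrt{\Pi_{\mathbf x}}\big(|\rho\rangle-W_{\mathbf x}|\sigma\rangle\big)=0.\tag{12}
$$

Consider the following test of the detector. Prepare $|\chi\rangle=(|0\rangle|\rho\rangle+|1\rangle|\sigma\rangle)/\sqrt2$ with an auxiliary qubit, and send $A$ to the detector. On outcome $\mathbf x$, measure the qubit and $E$ with the effect $Y_{\mathbf x}^\dagger Y_{\mathbf x}$, where

$$
Y_{\mathbf x}=\big(\langle0|\otimes I-\langle1|\otimes W_{\mathbf x}\big)/\sqrt2 .
$$

This effect is a projector because $Y_{\mathbf x}Y_{\mathbf x}^\dagger=I$. We have $Y_{\mathbf x}|\chi\rangle=(|\rho\rangle-W_{\mathbf x}|\sigma\rangle)/2$, so by Eq. (12) the ideal measurement never triggers the test. The actual detector triggers it with probability at most $\varepsilon$, which means

$$
\sum_{\mathbf x}\big\|K_{\mathbf x}\big(|\rho\rangle-W_{\mathbf x}|\sigma\rangle\big)\big\|^2\le4\varepsilon.\tag{13}
$$

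Choose $\delta>0$ with $2\delta<\mathcal R-g$, and define

$$
|\Psi\rangle=\sum_{\mathbf x}|\mathbf x,\mathbf x\rangle K_{\mathbf x}|\rho\rangle,\qquad
|\Psi'\rangle=\sum_{\mathbf x}|\mathbf x,\mathbf x\rangle\Lambda_\rho W_{\mathbf x}\Lambda_\sigma K_{\mathbf x}|\sigma\rangle .
$$

Tracing out $F'$ and one copy of $\mathbf x$ gives $\Omega$ and a subnormalized state $\Omega'$, respectively. The $\mathbf x$ component of $|\Psi\rangle-|\Psi'\rangle$ is

$$
(I-\Lambda_\rho)K_{\mathbf x}|\rho\rangle+\Lambda_\rho K_{\mathbf x}\big(|\rho\rangle-W_{\mathbf x}|\sigma\rangle\big)+\Lambda_\rho W_{\mathbf x}(I-\Lambda_\sigma)K_{\mathbf x}|\sigma\rangle .
$$

Using Eq. (13) and $\sum_{\mathbf x}K_{\mathbf x}^\dagger K_{\mathbf x}=I$, we obtain

$$
\tfrac12\|\Omega-\Omega'\|_1\le\|\Psi-\Psi'\|\le2\sqrt\varepsilon+2\sqrt\gamma.\tag{14}
$$

By Eq. (2), the positive operators $\operatorname{Tr}_{F'}K_{\mathbf x}|\sigma\rangle\langle\sigma|K_{\mathbf x}^\dagger$ sum to $\sigma_E\otimes\varphi_F$, where $\sigma_E$ is the marginal of $|\sigma\rangle$. Each of them is therefore bounded by this sum. Conjugating with $\Lambda_\rho W_{\mathbf x}\Lambda_\sigma$ gives

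$$
\Omega'_{\mathbf x}\le2^{-m(S(\sigma)-\delta)}\Lambda_\rho\otimes\varphi_F\le2^{-m(\mathcal R-2\delta)}\frac{\Lambda_\rho}{\operatorname{Tr}\Lambda_\rho}\otimes\varphi_F .\tag{15}
$$

We apply leftover hashing to $\Omega'$ and use Eq. (14) for each of the two states in Eq. (5). The result is

$$
\Delta\le4\sqrt\varepsilon+4\sqrt\gamma+\tfrac12\,2^{[\ell-m(\mathcal R-2\delta)]/2}.\tag{16}
$$

The last two terms are exponentially small and independent of the detector. This proves (a).

### C. An attack above the threshold

Choose $\delta>0$ with $5\delta<g-\mathcal R$. We will show that the outcomes typical of $\rho$ respond almost only to a subspace of dimension about $2^{m(S(\rho)+\mathcal R)}$. Eve can then replace them by a random list of about that size, while leaving the other outcomes nearly unchanged.

#### 1. An observable that bounds the entropy

Let $\mathcal S$ be the real vector space of operators $\sum_x\sqrt{\Pi_x}\,O_x\sqrt{\Pi_x}$ with Hermitian $O_x$. It contains $I$, and $\sigma\sim\rho$ holds exactly when $\operatorname{Tr}\sigma B=\operatorname{Tr}\rho B$ for all $B\in\mathcal S$.

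The function $S(\sigma)+\operatorname{Tr}(\rho-\sigma)B$ is continuous and concave on the compact convex set of states, and affine in $B$. The minimax theorem and the Gibbs variational principle therefore give

$$
\begin{aligned}
S(\rho)+\mathcal R&=\max_\sigma\inf_{B\in\mathcal S}\big[S(\sigma)+\operatorname{Tr}(\rho-\sigma)B\big]\\
&=\inf_{B\in\mathcal S}\big[\operatorname{Tr}\rho B+\log\operatorname{Tr}2^{-B}\big].
\end{aligned}\tag{17}
$$

After adding a multiple of $I$, we can thus choose $B\in\mathcal S$ with

$$
\operatorname{Tr}2^{-B}=1,\qquad b:=\operatorname{Tr}\rho B\le S(\rho)+\mathcal R+\delta.\tag{18}
$$

Diagonalize the corresponding operators as $O_x=\sum_yo_{xy}|e_{xy}\rangle\langle e_{xy}|$, with orthonormal bases $\{|e_{xy}\rangle\}_y$. Put $z=(x,y)\in\mathcal Z$ and $|v_z\rangle=\sqrt{\Pi_x}|e_{xy}\rangle$. Then $\{|v_z\rangle\langle v_z|\}$ is a POVM that refines $\mathbf\Pi$. The operators

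$$
V=\sum_z|z\rangle\langle v_z|,\qquad O=\sum_zo_z|z\rangle\langle z|
$$

satisfy $V^\dagger V=I$ and $V^\dagger OV=B$. Let $L=\max(\|O\|,\delta)$, so that also $\|B\|\le L$.

#### 2. Typical outcomes respond to a small subspace

Let $V_m=V^{\otimes m}$, and let $O_m$ and $B_m$ be the sums of $O$ and $B$ over the $m$ signals. Let $\mathcal T$ be the set of strings $\mathbf z$ with $\sum_io_{z_i}\le m(b+\delta)$, and let $T$ be the projector onto their span. Let $\Gamma$ be the spectral projector of $B_m$ for eigenvalues at most $m(b+2\delta)$. Since $\operatorname{Tr}2^{-B_m}=1$,

$$
\operatorname{Tr}\Gamma\le2^{m(b+2\delta)}.\tag{19}
$$

The key estimate is

$$
\nu:=\|TV_m(I-\Gamma)\|\le\exp\!\big(-m\delta^2/32L^2\big).\tag{20}
$$

To prove it, take $0<t\le1/(4L)$ and expand $e^{tB}V^\dagger e^{-2tO}Ve^{tB}$ in powers of $t$. The constant term is $I$. The linear term vanishes because $V^\dagger OV=B$. The term of order $j$ has norm at most $(4tL)^j/j!$. Hence

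$$
\|e^{-tO}Ve^{tB}\|^2\le e^{4tL}-4tL\le1+16t^2L^2\le e^{16t^2L^2}.
$$

Now use the factorization

$$
TV_m(I-\Gamma)=\big[Te^{tO_m}\big]\big[e^{-tO}Ve^{tB}\big]^{\otimes m}\big[e^{-tB_m}(I-\Gamma)\big].
$$

The three factors have norms at most $e^{tm(b+\delta)}$, $e^{8mt^2L^2}$, and $e^{-tm(b+2\delta)}$. The admissible choice $t=\delta/(16L^2)$ gives Eq. (20).

Define $|\tilde v_{\mathbf z}\rangle=\Gamma|v_{\mathbf z}\rangle$ for $\mathbf z\in\mathcal T$, and $|\tilde v_{\mathbf z}\rangle=|v_{\mathbf z}\rangle$ otherwise. Set

$$
U=\sum_{\mathbf z}|\mathbf z\rangle\langle\tilde v_{\mathbf z}|=TV_m\Gamma+(I-T)V_m .
$$

We have $I-U^\dagger U=(I-\Gamma)V_m^\dagger TV_m+\Gamma V_m^\dagger TV_m(I-\Gamma)$. Therefore

$$
\|U-V_m\|=\nu,\qquad\|U^\dagger U-I\|\le2\nu.\tag{21}
$$

#### 3. Construction of the detector

Let $\kappa=2^{m\delta}$. For $\mathbf z\in\mathcal T$, put $q_{\mathbf z}=\min(1,\kappa\|\tilde v_{\mathbf z}\|^2)$. Independently for each such string, set $w_{\mathbf z}=1/q_{\mathbf z}$ with probability $q_{\mathbf z}$, and $w_{\mathbf z}=0$ otherwise. For $\mathbf z\notin\mathcal T$, set $w_{\mathbf z}=1$. The vector $w$ is the randomness that the detector shares with Eve.

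By Eq. (19), the list $C_w=\{\mathbf z\in\mathcal T:w_{\mathbf z}>0\}$ satisfies

$$
\mathbb E|C_w|\le\kappa\sum_{\mathbf z}\|\Gamma v_{\mathbf z}\|^2=\kappa\operatorname{Tr}\Gamma\le2^{m(b+3\delta)}.\tag{22}
$$

Let $U_w=\sum_{\mathbf z}\sqrt{w_{\mathbf z}}|\mathbf z\rangle\langle\tilde v_{\mathbf z}|$ and $G_w=U_w^\dagger U_w$. Then $G_w-U^\dagger U$ is the sum of the independent centered matrices $Z_{\mathbf z}=(w_{\mathbf z}-1)|\tilde v_{\mathbf z}\rangle\langle\tilde v_{\mathbf z}|$.

Only strings in $\mathcal T$ with $0<q_{\mathbf z}<1$ contribute. For these, $\|Z_{\mathbf z}\|\le1/\kappa$ and $\mathbb EZ_{\mathbf z}^2\le|\tilde v_{\mathbf z}\rangle\langle\tilde v_{\mathbf z}|/\kappa$. Moreover, $\sum_{\mathbf z\in\mathcal T}|\tilde v_{\mathbf z}\rangle\langle\tilde v_{\mathbf z}|\le I$. The Bernstein inequality therefore applies with $a=v=1/\kappa$.

Call $w$ *good* if $\|G_w-U^\dagger U\|\le\kappa^{-1/4}$, and *bad* otherwise. The probability of a bad $w$ is

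$$
p_{\rm bad}\le2n^m\exp(-\sqrt\kappa/3),\tag{23}
$$

which decays doubly exponentially. For good $w$, Eq. (21) gives $\|G_w-I\|\le\zeta:=\kappa^{-1/4}+2\nu$. We take $m$ large enough that $\zeta\le1/2$.

Define the isometries

$$
V_w=\begin{cases}U_wG_w^{-1/2},&w\text{ good},\\ V_m,&w\text{ bad}.\end{cases}
$$

The detector applies $V_w$, measures $\mathbf z$, and reports its $\mathbf x$ part. Eve's system $F$ contains only $w$. Condition (2) holds because every $V_w$ is an isometry.

#### 4. Calibration error

For an operator $M$, let $\mathcal N_M$ be the map $\tau\mapsto M\tau M^\dagger$ followed by dephasing in the basis $\{|\mathbf z\rangle\}$. Then

$$
\|\mathcal N_M-\mathcal N_{M'}\|_\diamond\le(\|M\|+\|M'\|)\|M-M'\| .
$$

By construction, $\mathbb E\,\mathcal N_{U_w}=\mathcal N_U$. Equation (21) gives $\|\mathcal N_U-\mathcal N_{V_m}\|_\diamond\le3\nu$.

For good $w$, we have $\|V_w-U_w\|=\|I-G_w^{1/2}\|\le\zeta$, so $\|\mathcal N_{V_w}-\mathcal N_{U_w}\|_\diamond\le3\zeta$. For bad $w$, this distance is at most $1+\|G_w\|\le1+|\mathcal Z|^m$, since each $w_{\mathbf z}\|\tilde v_{\mathbf z}\|^2\le1$. Altogether,

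$$
\varepsilon':=\tfrac12\big\|\mathbb E\,\mathcal N_{V_w}-\mathcal N_{V_m}\big\|_\diamond\le\tfrac12\big[3\nu+3\zeta+p_{\rm bad}(1+|\mathcal Z|^m)\big].\tag{24}
$$

This is exponentially small. Discarding the $\mathbf y$ part cannot increase the distance, so $\varepsilon\le\varepsilon'$.

#### 5. Failure of every extractor

In the ideal refined measurement of $\rho^{\otimes m}$, the values $o_{z_i}$ are independent, lie in $[-L,L]$, and have mean $b$. By Hoeffding's inequality, $\mathbf z\notin\mathcal T$ has probability at most $e^{-m\delta^2/2L^2}$. For good $w$, every outcome in $\mathcal T$ that can occur belongs to $C_w$. Thus, for the actual detector,

$$
\Pr[\mathbf z\notin C_w]\le p_{\rm bad}+\varepsilon'+e^{-m\delta^2/2L^2}.\tag{25}
$$

Fix any function $h$. Given $w$ and $\mathbf z$, the system $E$ is left in the unnormalized pure state $|\psi_{w,\mathbf z}\rangle=\langle\mathbf z|V_w|\rho\rangle$. Let $\Theta_w$ project onto the span of the vectors $|h(\mathbf x)\rangle|\psi_{w,\mathbf z}\rangle$ with $\mathbf z\in C_w$. Its rank is at most $|C_w|$.

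Consider the test that reads $w$ and measures $\Theta_w$. The state $\Omega^h$ passes with probability at least $\Pr[\mathbf z\in C_w]$. In the ideal state $2^{-\ell}I\otimes\Omega_{EF}$, the system $E$ is independent of $w$. Splitting its state with $\Lambda_\rho$, we find that the ideal state passes with probability at most

$$
\gamma+2^{-\ell-m(S(\rho)-\delta)}\,\mathbb E|C_w|\le\gamma+2^{m(\mathcal R+5\delta)-\ell},\tag{26}
$$

where we used Eqs. (18) and (22).

The right-hand sides of Eqs. (25) and (26) are exponentially small and independent of $h$. Hence $1-\Delta$ is exponentially small for every extractor. This proves (b). ∎

## IV. Secure coherence in state discrimination with FRIO

We now evaluate Eq. (10) for the state in Eq. (6). As in Ref. [5], Eve holds a purification of this average state. We write $q_k=\langle k|\sigma|k\rangle$ and use the inequality $S(\sigma)\le H(q)$.

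### A. ME and standard FRIO measurements

The ME measurement has rank-one elements, and every diagonal state gives the uniform outcome distribution. Hence $I/n\sim\rho$, and

$$
\mathcal R_{\rm me}=\log n-S(\rho).\tag{27}
$$

The extra $\log(N/n)$ bits in Eq. (9), which arise for linearly dependent states, are entirely insecure.

For standard FRIO, the inconclusive element $A_f^2$ is supported on the levels with $r_k>r_{\min}$. The condition $A_f^2\sigma A_f^2=A_f^2\rho A_f^2$ forces $q_k=r_k$ on these levels. On the remaining levels, $r$ is uniform and has the same total weight as $q$. Therefore $S(\sigma)\le H(q)\le H(r)=S(\rho)$, and

$$
\mathcal R_{\rm frio}=0.\tag{28}
$$

### B. Concatenated FRIO measurement

Consider first any POVM in which some of the elements sum to $A_f^2$. This covers every way of processing the successful and failed events of the separation. If $\sigma\sim\rho$, then $\operatorname{Tr}\sigma A_f^2=Q$. By Eq. (7), this is equivalent to

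$$
\sum_k\frac{q_k}{r_k}=n.\tag{29}
$$

For all these POVMs, $S(\rho)+\mathcal R$ is thus at most the largest value of $H(q)$ compatible with Eq. (29).

The concatenated POVM attains this bound. Its elements have rank one, and every diagonal state obeying Eq. (29) reproduces its probabilities $P/N$ and $Q/N$.

Because $r_{\min}<1/n<r_{\max}$, the maximizer is the unique distribution of the form $q_k\propto2^{-\beta/r_k}$ that satisfies Eq. (29). We obtain

$$
\mathcal R_{\rm conc}=\min_{\beta\in\mathbb R}\Big[n\beta+\log\sum_k2^{-\beta/r_k}\Big]-S(\rho).\tag{30}
$$

Concatenation with ME is therefore optimal among all measurements with the same inconclusive operator. Unlike $\mathcal C_{\rm conc}$, its secure rate depends on neither $\xi$ nor $N$.

The rate vanishes exactly when $r$ is itself the maximizer, that is, when $\log r_k+\beta/r_k$ is constant for some $\beta$. The function $t\mapsto\log t+\beta/t$ has at most one critical point on $t>0$, so it takes each value at most twice. Conversely, if the $r_k$ take exactly two values, a suitable $\beta$ exists. Hence $\mathcal R_{\rm conc}>0$ if and only if the $r_k$ take at least three distinct values.

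Finally, the uniform distribution violates Eq. (29), because $\sum_k1/r_k>n^2$ for nonuniform $r$. The complete ordering is

$$
0=\mathcal R_{\rm frio}\le\mathcal R_{\rm conc}<\mathcal R_{\rm me}.\tag{31}
$$

The comparison between the concatenated and ME strategies is thus the reverse of the one for trusted detectors.

#### Example: Four symmetric states of a qutrit

Take $r=(\frac12,\frac13,\frac16)$, $N=4$, and $\xi=1$. Then $P=\frac12$, $\rho_f=\operatorname{diag}(\frac23,\frac13,0)$, and $S(\rho)=\frac23+\frac12\log3$.

With $y=2^{-\beta}$, the bracket in Eq. (30) equals $\log(y^{-1}+1+y^3)$, which is minimal at $y^4=1/3$. Hence $\mathcal R_{\rm conc}=\log(1+4\cdot3^{-3/4})-S(\rho)$. The closed forms give the following rates in bits per signal.

| Strategy | $\mathcal C_{\rm rel}$ | $\mathcal R$ |
|---|---|---|
| ME | 0.541 | 0.126 |
| Standard FRIO | 1 | 0 |
| Concatenated FRIO | 1.541 | 0.003 |

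### C. Coherence and discord in state separation

Equation (11) is different from the decomposition proposed in Ref. [5] for the separation POVM $\mathbf\Pi_{\rm sep}=\{A_s^2,A_f^2\}$, which we now revisit. After the coupling, the system $d$ and the ancilla $a$ are in the state

$$
\rho_{da}=\sum_kr_k|k\rangle\langle k|\otimes|\phi_k\rangle\langle\phi_k|,\qquad|\phi_k\rangle=\sqrt{f_k}|0\rangle+\sqrt{s_k}|1\rangle .
$$

Let $J(0)$ be the classical correlation obtained by reading the ancilla in the basis $\{|0\rangle,|1\rangle\}$, and let $J_{\max}$ be its maximum over bases. With $\rho_s=A_s\rho A_s/P$, we have $J(0)=S(\rho)-PS(\rho_s)-QS(\rho_f)$. The discord is $D(d|a)=S(\rho_a)-J_{\max}$, and the ancilla coherence is $C_r(\rho_a)=H_2(P)-S(\rho_a)$. Substitution in Eq. (1) gives

$$
\mathcal C_{\rm rel}(\rho,\mathbf\Pi_{\rm sep})=C_r(\rho_a)+D(d|a)+\big[J_{\max}-J(0)\big].\tag{32}
$$

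This is an instance of the known relation between coherence and basis-dependent discord [23]. Reference [5] takes the bracket to be zero, which is not true in general.

To see this, rotate the ancilla basis by a real angle $\theta$. Put $f_k(\theta)=\sin^2(\arcsin\sqrt{f_k}-\theta)$. Then

$$
J(\theta)=H_2\Big(\sum_kr_kf_k(\theta)\Big)-\sum_kr_kH_2\big(f_k(\theta)\big).
$$

Levels with $f_k=0$ contribute only at order $\theta^2\log|\theta|$, so

$$
J'(0)=-2\sum_{k:f_k>0}r_k\sqrt{s_kf_k}\,\log\frac{Pf_k}{Qs_k}.\tag{33}
$$

The bracket in Eq. (32) is strictly positive whenever this sum is nonzero. If the $r_k$ take exactly two values, all nonzero $f_k$ equal a common value greater than $Q$, and every logarithm is positive. In particular, the identity of Ref. [5] fails for every nontrivial separation of qubit states. It holds if the discord is evaluated in the readout basis instead of being optimized.

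## V. Discussion

### A. Bounds on the secure rate

Equations (10) and (11) imply

$$
0\le\mathcal R(\rho,\mathbf\Pi)\le\min\big\{\mathcal C_{\rm rel}(\rho,\mathbf\Pi),\ \log n-S(\rho)\big\}.\tag{34}
$$

For a projective measurement, $\sum_x\Pi_x\rho\Pi_x\sim\rho$ has zero coherence, so $\mathcal R=\mathcal C_{\rm rel}$. Ordinary coherence is therefore fully secure.

A basis unbiased to an eigenbasis of $\rho$ attains $\log n-S(\rho)$. Consequently, no POVM outperforms the best projective measurement, and the additional $\log n$ bits of Ref. [11] are lost.

At the other extreme, $\sigma\sim\rho$ forces $\sigma=\rho$ if the POVM is informationally complete or has an invertible element. In both cases $\mathcal R=0$ for every state. The first case includes all extremal POVMs with $n^2$ outcomes, such as those of Ref. [12]. The second includes every measurement mixed with white noise. A weakly noisy detector can still be used, by Eq. (16), on blocks short enough for it to remain close to a noiseless projective measurement.

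### B. Exact and approximate calibration

These conclusions do not contradict Refs. [9–12], which assume $\varepsilon=0$. Suppose that $\Pi_x=|v_x\rangle\langle v_x|$ are linearly independent operators, so that the POVM is extremal. Then the $\Pi_{\mathbf x}$ are also linearly independent.

An exact detector has $K_{\mathbf x}=|k_{\mathbf x}\rangle\langle v_{\mathbf x}|$ with unit vectors $|k_{\mathbf x}\rangle$. Equation (2) forces all these vectors to have the same marginal on $F$. Eve gains nothing from $F$, and the rate is $\mathcal C_{\rm rel}$ for every block length. The theorem shows that an exponentially small calibration error already lowers this rate to $\mathcal R$.

Our argument also gives a bound in the exact single-signal model. For $m=1$ and $\varepsilon=0$, Eq. (13) says that the output states for $\rho$ and $\sigma$ differ by a unitary on $E$ controlled by $x$. Since $X$ is classical, Eq. (2) gives

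$$
S(XEF)_\rho=S(XEF)_\sigma\ge S(EF)_\sigma=S(\sigma)+S(\varphi_F).
$$

Subtracting $S(EF)_\rho=S(\rho)+S(\varphi_F)$ yields

$$
S(X|EF)\ge\mathcal R(\rho,\mathbf\Pi).\tag{35}
$$

Reference [9] defines intrinsic randomness by minimizing the left-hand side over Naimark extensions of unbounded dimension. Equation (35) bounds it from below, for any POVM, by a concave maximization over $n\times n$ density matrices.

## VI. Conclusions and perspectives

We determined the private randomness rate of an arbitrary finite measurement performed by an untrusted, approximately calibrated detector. The rate is the largest entropy among the states that the measurement cannot tell apart from the input, even with access to the postmeasurement system, minus the entropy of the input. For symmetric states, it vanishes for standard FRIO and is given by Eq. (30) for concatenated FRIO, which is optimal for its inconclusive operator but strictly inferior to ME. More generally, any advantage of POVMs over projective measurements must rest on an assumption stronger than closeness in diamond norm.

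Two limits of the analysis should be kept in mind. The attack needs joint access to a block of signals, so part (b) does not apply to detectors that must report each outcome before receiving the next signal. Part (a) assumes that the source and the detector are initially uncorrelated, unlike the models of Refs. [10,15]. We have not determined the rates in those two settings, nor the best exponent $c$.

## References

[1] T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[2] X. Yuan, Q. Zhao, D. Girolami, and X. Ma, Adv. Quantum Technol. **2**, 1900053 (2019).

[3] F. Bischof, H. Kampermann, and D. Bruß, Phys. Rev. Lett. **123**, 110402 (2019).

[4] F. Bischof, H. Kampermann, and D. Bruß, Phys. Rev. A **103**, 032429 (2021).

[5] L. F. Melo, O. Jiménez, and L. Neves, arXiv:2502.00148.

[6] E. Bagan, R. Muñoz-Tapia, G. A. Olivares-Rentería, and J. A. Bergou, Phys. Rev. A **86**, 040303(R) (2012).

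[7] M. A. Solís-Prosser, A. Delgado, O. Jiménez, and L. Neves, Phys. Rev. A **93**, 012337 (2016).

[8] D. Frauchiger, R. Renner, and M. Troyer, arXiv:1311.4547.

[9] H. Dai, B. Chen, X. Zhang, and X. Ma, arXiv:2203.08624.

[10] G. Senno, T. Strohm, and A. Acín, Phys. Rev. Lett. **131**, 130202 (2023).

[11] K. Gutierrez Anco, T. Nemoz, and P. Brown, arXiv:2410.16447.

[12] F. Curran, arXiv:2605.18291.

[13] S. Meng *et al.*, Phys. Rev. A **110**, L010403 (2024).

[14] F. Curran, M. Moradi, G. Senno, M. Stobinska, and A. Acín, arXiv:2506.22294.

[15] R. D'Avino, A. Mugnai, M. Navascués, A. Acín, and G. Senno, arXiv:2606.12079.

[16] A. Winter, Commun. Math. Phys. **244**, 157 (2004).

[17] M. Berta, J. M. Renes, and M. M. Wilde, IEEE Trans. Inf. Theory **60**, 7987 (2014).

[18] C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, and A. Winter, IEEE Trans. Inf. Theory **60**, 2926 (2014).

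[19] P. Faist, arXiv:2601.20155.

[20] S. Weis and A. Knauf, J. Math. Phys. **53**, 102206 (2012).

[21] R. Renner, Ph.D. thesis, ETH Zurich (2005), arXiv:quant-ph/0512258.

[22] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[23] B. Yadin, J. Ma, D. Girolami, M. Gu, and V. Vedral, Phys. Rev. X **6**, 041028 (2016).
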